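\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\La}{\mathfrak{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\hh}{\hat{\mathfrak{h}}}
\newcommand{\hb}{\hat{\mathfrak{b}}}
\newcommand{\hn}{\hat{\mathfrak{n}}}
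\newcommand{\lmin}{\lambda_{\mathrm{min}}}

\title{Rigidity of Weyl modules by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Kodera and Naoi that Weyl modules for a current Lie algebra of type $ADE$ are rigid.
The known proof depends on the presentation of affine Demazure modules by generators and relations.
We replace this input with a maximum principle on a finite Weyl group orbit and a dimension count.
We also recover the graded isomorphism between a Weyl module and the homology of the Lagrangian quiver variety, without using a dimension formula for either side.
\end{abstract}

\maketitle

\section{Introduction}

This article aims to determine the Loewy series of Weyl modules of type $ADE$ using little more than the representation theory of $\mathfrak{sl}_2$.

Let $\g$ be a complex simple Lie algebra of type $ADE$.
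To each dominant integral weight $\lambda$ is attached a graded module $W(\lambda) = \bigoplus_{k \geq 0} W(\lambda)_k$ over the current Lie algebra $\g[z]$, the Weyl module, which goes back to Chari and Pressley \cite{CP}.
The submodules $\bigoplus_{s \geq k} W(\lambda)_s$ form its grading filtration.
Kodera and Naoi proved the following in \cite[Theorem~1.1]{KN}.

\begin{thm}[Theorem~\ref{thm:rigid}]\label{thm:rigid1}
The radical series and the socle series of $W(\lambda)$ are both equal to its grading filtration.
Thus $W(\lambda)$ is rigid.
\end{thm}

The whole difficulty is to show that the socle is simple.
In \cite{KN}, and in the later accounts known to us such as \cite{KM}, this is read off from the isomorphism between $W(\lambda)$ and a Demazure module of level one.
That isomorphism is due to Chari and Loktev \cite{CL} for type $A$ and to Fourier and Littelmann \cite{FoL} in general.
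Once it is granted, Theorem~\ref{thm:rigid1} takes only a few lines, so it is this input that needs a simpler proof.
The argument of \cite{FoL} has two ingredients.
\begin{itemize}
\item The presentation of Demazure modules, due to Joseph \cite{J} and Polo \cite{P} in finite type and to Mathieu \cite{M} for Kac-Moody algebras.
It is a deep result, which rests on the geometry of Schubert varieties.
\item The structure of Weyl modules for $\mathfrak{sl}_2$, from \cite{CP}.
\end{itemize}
We use neither of them, and we use no character formula, crystal base or geometry.
The only substantial results quoted in the proof of Theorem~\ref{thm:rigid1} are the Serre presentation of the affine Lie algebra $\hg$ and the simplicity of its integrable highest weight modules.

Our starting point is a family of cyclic modules $D(\mu)$ over the Borel subalgebra of $\hg$, indexed by the Weyl group orbit of $\lambda$, one of which is $W(\lambda)$.
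Each simple coroot $h_j$ of $\hg$ moves $\mu$ to an element $j*\mu$ of the orbit, and a computation for $\mathfrak{sl}_2$ gives
\[
	\dim D(j*\mu) \geq \dim D(\mu) + \tr(h_j, D(\mu)).
\]
A positive linear combination of the $h_j$ acts by zero.
Hence $\dim D(\mu)$ is a subharmonic function on a finite graph, and so it is constant.
A dimension count then embeds $W(\lambda)$ into $W(\lambda+\theta)$, where $\theta$ is the highest root.
The union of the modules $W(\lambda+n\theta)$ is a simple $\hg$-module, and this forces the socle of $W(\lambda)$ to be simple.

The second theorem of \cite{KN} concerns the standard module $M(\lambda)$, the homology group of the Lagrangian quiver variety with its cohomological grading.

\begin{thm}[Theorem~\ref{thm:coincidence}]\label{thm:coincidence1}
The $\g[z]$-modules $W(\lambda)$ and $M(\lambda)$ are isomorphic, and every isomorphism between them preserves the gradings.
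\end{thm}

For this theorem we take from Nakajima and Varagnolo the action on $M(\lambda)$ and its cyclicity, as is done in \cite{KN}.
The degrees are compared in the direct way suggested by Nakajima in \cite[Remark~6.2]{KN}.
The simple socle then makes the two dimension formulas used in \cite[Proposition~4.4]{KN} unnecessary.

Several of our tools come from earlier work.
Lemma~\ref{lem:induction} is the basic estimate for Joseph's functor \cite{J}, and the idea of defining modules by a bound on the lengths of their weights is due to Polo \cite{P} and van der Kallen \cite{vdK}.
The modules $D(\mu)$ play the role of the generalized Weyl modules of Feigin and Makedonskyi \cite{FM}.
They proved the constancy of the dimension by means of alcove paths and the known case of fundamental weights, and our filtration of $W(\lambda+\theta)$ is modeled on their decomposition procedure.
Kato studied the action of Joseph's functors on the global versions of these modules in \cite{Kat}.
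The lower bound in our count is the fusion construction of Feigin and Loktev \cite{FeL}.
A reduction to rank one, and the direct limit along multiples of $\theta$, both occur in \cite{FoL}.
To our knowledge, the maximum principle and its use to obtain the embedding are new.

Section~\ref{section:rankone} contains the notation and three lemmas on $\mathfrak{sl}_2$.
In Section~\ref{section:Weyl} we introduce the modules $D(\xi)$ and find the Weyl modules among them.
Theorem~\ref{thm:rigid1} is proved in Section~\ref{section:Loewy} and Theorem~\ref{thm:coincidence1} in Section~\ref{section:quiver}.

\section{Modules over minimal parabolic subalgebras}\label{section:rankone}

\subsection{Notation}

Fix a triangular decomposition $\g = \n^- \oplus \h \oplus \n$.
We write $I$, $\Delta$, $P$, $P_+$, $Q_+$ and $W$ for the index set of simple roots, the set of roots, the weight lattice, the set of dominant integral weights, the positive root cone and the Weyl group.
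Let $w_0$ be the longest element of $W$ and $\theta$ the highest root.
We abbreviate $x \otimes z^k$ to $xz^k$.

Let $\hg = \g[z,z^{-1}] \oplus \C c \oplus \C d$ be the affine Lie algebra, and put
\[
	\hh = \h \oplus \C c \oplus \C d, \qquad \hn = \n \oplus z\g[z], \qquad \hb = \hh \oplus \hn.
\]
Its Chevalley generators, simple roots and simple reflections are $e_j, h_j, f_j$, $\alpha_j$ and $s_j$ for $j \in \hat{I} = I \sqcup \{0\}$, where $\alpha_0 = \delta - \theta$.
We have $c = \sum_{j \in \hat{I}} a_j h_j$ with all $a_j > 0$.
The invariant form on $\hat{P} = P \oplus \Z\Lambda_0 \oplus \Z\delta$ is normalized so that $(\alpha_j,\alpha_j) = 2$ for all $j$.
Thus $\langle h_j, \eta \rangle = (\alpha_j, \eta)$, and a weight $\eta = \nu + l\Lambda_0 + k\delta$ of level $l$ has
\[
	|\eta|^2 = (\eta,\eta) = |\nu|^2 + 2lk.
\]
For $\xi \in \hat{P}$, let $B(\xi)$ be the set of weights $\eta$ of the same level as $\xi$ with $|\eta|^2 \leq |\xi|^2$.
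It is stable under every $s_j$, and it meets each line $\eta + \Z\alpha_j$ in an interval.

All $\hb$-modules below are weight modules with weights in $\hat{P}$, and $\C_\eta$ is the one-dimensional module of weight $\eta$.
Put $\s_j = \langle e_j, h_j, f_j \rangle$ and $\p_j = \hb \oplus \C f_j$.
We call a $\hb$-module \emph{$j$-integrable} if its action extends to $\p_j$ with $\s_j$ acting locally finitely.
On such a module the operator $r_j = \exp(e_j)\exp(-f_j)\exp(e_j)$ acts on weights by $s_j$.
It preserves the space of vectors killed by $z\h[z]$, since $z\h[z]$ is the sum of the positive imaginary root spaces.

If $X$ is a $\hb$-submodule of a $\p_j$-module, then $\C[f_j]X$ is the $\p_j$-submodule generated by $X$, and $X + f_jX$ is a $\hb$-submodule.
If $X$ is generated by a subset $S$ with $f_jS \subseteq X$, then $f_jX \subseteq X$.

\subsection{Three lemmas on $\mathfrak{sl}_2$}

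The first lemma is well known.

\begin{lem}\label{lem:glue}
\begin{enumerate}
\item A $\hb$-homomorphism between $j$-integrable modules commutes with $f_j$.
\item If a $\hb$-module is $j$-integrable for all $j \in I$, its action extends to $\g[z]$.
If this holds for all $j \in \hat{I}$, its action extends to $\hg$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T$ be a linear map between locally finite $\mathfrak{sl}_2$-modules with $[e,T] = 0$ and $[h,T] = nT$.
Its restriction to a finite-dimensional submodule is a highest weight vector in a locally finite module of linear maps.
Hence $[f,T] = 0$ if $n = 0$, and $T = 0$ if $n < 0$.
The first case gives (1).

For (2), let $i \neq j$ and $m = -\langle h_i, \alpha_j \rangle$.
The operator $(\ad f_i)^{m+1}f_j$ commutes with $e_i$ and has $h_i$-weight $-m-2$, so it vanishes.
Every other relation in the Serre presentation of $\g$ or $\hg$ \cite[Theorem~9.11]{Kac} lies in a single $\p_j$.
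So do the commutation relations between the generators of $\g$ and $z\g[z]$.
\end{proof}

\begin{lem}\label{lem:shift}
Let $Y$ be $j$-integrable and let $X$ be a $\hb$-submodule with $Y = \C[f_j]X$.
Suppose that the weights of $X$ lie in $\beta + B(\xi)$, where $n = \langle h_j, \beta \rangle \geq 0$.
Then the weights of $Y/\sum_{0 \leq p < n} f_j^pX$ lie in $s_j\beta + B(\xi)$.
In particular, if the weights of $X$ lie in $B(\xi)$, so do those of $Y$.
\end{lem}
\begin{proof}
A weight of the quotient has the form $\eta = \beta + \nu - p\alpha_j$ with $\nu \in B(\xi)$ and $p \geq n$.
Since $s_j\eta$ is a weight of $Y$, we also have $s_j\eta = \beta + \nu' - p'\alpha_j$ with $\nu' \in B(\xi)$ and $p' \geq 0$.
Therefore
\[
	\eta - s_j\beta = \nu - (p-n)\alpha_j = s_j\nu' + p'\alpha_j
\]
lies between two elements of $B(\xi)$ on a line parallel to $\alpha_j$.
\end{proof}

\begin{lem}\label{lem:induction}
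Every finite-dimensional $\hb$-module $X$ has a homomorphism to a finite-dimensional $j$-integrable module $Y$, generated over $\p_j$ by the image, such that $\dim Y \geq \dim X + \tr(h_j, X)$.
\end{lem}
\begin{proof}
Put $\tilde{Y} = U(\p_j) \otimes_{U(\hb)} X = \C[f_j] \otimes X$.
Let $R$ be the intersection of the kernels of all $\s_j$-homomorphisms $\varphi$ from $\tilde{Y}$ to finite-dimensional $\s_j$-modules $V$.
If $A \subseteq \p_j$ is finite-dimensional and $\ad \s_j$-stable, then $y \mapsto (a \mapsto \varphi(ay))$ is another such homomorphism, with values in $\Hom(A,V)$.
These subspaces $A$ span $\p_j$, so $R$ is a $\p_j$-submodule.
Put $Y = \tilde{Y}/R$.

Let $X[n]$ be the $n$-eigenspace of $h_j$, and $V_n$ the simple $\s_j$-module of dimension $n+1$.
An $\s_j$-homomorphism $\tilde{Y} \to V_n$ is the same as a map $X \to V_n$ commuting with $e_j$ and $h_j$.
Such a map is determined by its restriction to $X[n]$, which can be any functional vanishing on $e_j^{n+1}X[-n-2]$.
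Thus $Y$ is finite-dimensional, and
\[
	\dim Y \geq \sum_{n \geq 0} (n+1)\bigl(\dim X[n] - \dim X[-n-2]\bigr) = \sum_{n \in \Z} (n+1)\dim X[n].
\]
The last sum is $\dim X + \tr(h_j,X)$.
\end{proof}

\section{Weyl modules as modules over the Borel subalgebra}\label{section:Weyl}

\subsection{The modules $D(\xi)$}

\begin{dfn}
Let $\xi \in \hat{P}$ have level $0$ or $1$.
Take the $\hb$-module freely generated by a vector $u_\xi$ of weight $\xi$ with $z\h[z]u_\xi = 0$.
We define $D(\xi)$ to be its largest quotient whose weights lie in $B(\xi)$.
\end{dfn}

Thus, if the weights of a module $X$ lie in $B(\xi)$, then each vector of $X$ of weight $\xi$ killed by $z\h[z]$ defines a homomorphism $D(\xi) \to X$.
Note that $D(\xi + k\delta) \cong D(\xi) \otimes \C_{k\delta}$.

\begin{lem}\label{lem:D}
\begin{enumerate}
\item If $\langle h_j, \xi \rangle \leq 0$, then $D(\xi)$ is $j$-integrable.
\item If $\langle h_j, \xi \rangle > 0$, there is a homomorphism $D(\xi) \to D(s_j\xi)$ sending $u_\xi$ to $r_ju_{s_j\xi}$, and its image generates $D(s_j\xi)$ over $\p_j$.
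If moreover $D(\xi)$ is finite-dimensional, then
\[
	\dim D(\xi) + \tr(h_j, D(\xi)) \leq \dim D(s_j\xi) < \infty.
\]
\end{enumerate}
\end{lem}
\begin{proof}
We prove (1).
Put $m = -\langle h_j, \xi \rangle$.
Let $V$ be the simple $(\hh + \s_j)$-module with a lowest weight vector $u$ of weight $\xi$, and let $Y$ be the $\p_j$-module induced from it.
Then $Y$ is $j$-integrable.
As a $\hb$-module it is generated by the weight vector $u$ with the single relation $e_j^{m+1}u = 0$.
Since $\xi + (m+1)\alpha_j \notin B(\xi)$, we have $D(\xi) = Y/K$, where $K$ is generated over $\hb$ by $z\h[z]u$ and the weight spaces $Y_\eta$ with $\eta \notin B(\xi)$.

It suffices to check that $f_j$ sends these generators into $K$.
For $h \in \h$ and $k \geq 1$, the weight $\xi - \alpha_j + k\delta$ of $f_j(hz^k)u$ lies outside $B(\xi)$.
Next let $\eta \notin B(\xi)$ and $n = \langle h_j, \eta \rangle$.
If $n \leq 0$, then $\eta - \alpha_j \notin B(\xi)$.
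If $n > 0$, then $f_jY_\eta = f_je_j^nY_{s_j\eta} \subseteq e_j^{n-1}Y_{s_j\eta} \subseteq K$.

We prove (2).
By (1) the module $D(s_j\xi)$ is $j$-integrable, and all the assertions except the first inequality follow.
Take $Y$ as in Lemma~\ref{lem:induction} for $X = D(\xi)$, and let $y \in Y$ be the image of $u_\xi$.
By Lemma~\ref{lem:shift} the weights of $Y$ lie in $B(\xi) = B(s_j\xi)$, so $r_j^{-1}y$ defines a homomorphism $D(s_j\xi) \to Y$.
By Lemma~\ref{lem:glue}~(1) its image is a $\p_j$-submodule.
It contains $y$, and hence is all of $Y$.
\end{proof}

\subsection{Weyl modules}

\begin{dfn}
For $\lambda \in P_+$, the \emph{Weyl module} $W(\lambda)$ is the $\g[z]$-module with one generator $v_\lambda$, of $\h$-weight $\lambda$, subject to
\[
	\n[z]v_\lambda = 0, \qquad z\h[z]v_\lambda = 0, \qquad f_i^{\langle h_i, \lambda \rangle + 1}v_\lambda = 0 \quad (i \in I).
\]
It is graded by the degree in $z$, with $v_\lambda$ in degree zero.
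\end{dfn}

The $\g$-module $U(\g)v_\lambda$ is the simple module $V(\lambda)$, and $W(\lambda)$ is a quotient of $U(z\g[z]) \otimes V(\lambda)$.
So each $W(\lambda)_k$ is a finite-dimensional $\g$-module, whose weights $\nu$ satisfy $\nu \leq \lambda$ and $|\nu|^2 \leq |\lambda|^2$.
For $x \in W$, the weight space of weight $x\lambda$ is one-dimensional, lies in degree zero and is killed by $z\h[z]$.
We make $W(\lambda)$ a $\hb$-module by letting $c$ act by zero and $d$ by the degree.

\begin{lem}\label{lem:compare}
Let $l \in \{0,1\}$.
If the weights of $W(\lambda) \otimes \C_{l\Lambda_0}$ lie in $B(\lambda + l\Lambda_0)$, then this module is isomorphic to $D(w_0\lambda + l\Lambda_0)$.
In particular $W(\lambda) \cong D(w_0\lambda)$.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:D}~(1) and \ref{lem:glue}~(2), $D = D(w_0\lambda + l\Lambda_0)$ is a $\g[z]$-module.
Let $u$ be its generator and $r$ the product of the $r_i$ along a reduced word for $w_0$.
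The vector $ru$ has weight $\lambda + l\Lambda_0$, so the bound on the weights of $D$ gives $\n[z]ru = 0$.
Hence $ru$ satisfies the defining relations of $W(\lambda)$.
Conversely, $r^{-1}v_\lambda$ defines a homomorphism from $D$ to $W(\lambda) \otimes \C_{l\Lambda_0}$, which is $\g[z]$-linear by Lemma~\ref{lem:glue}~(1).
The two maps are mutually inverse.
\end{proof}

\begin{prop}\label{prop:bound}
If $\nu$ is an $\h$-weight of $W(\lambda)_k$, then $2k \leq |\lambda|^2 - |\nu|^2$.
Consequently $W(\lambda)$ is finite-dimensional, and $W(\lambda) \otimes \C_{\Lambda_0} \cong D(w_0\lambda + \Lambda_0)$.
\end{prop}
\begin{proof}
The inequality says that the weights of $W(\lambda) \otimes \C_{\Lambda_0}$ lie in $B(\lambda + \Lambda_0)$, and the consequences follow from it.

First let $\g = \mathfrak{sl}_2$, with basis $e,h,f$ and fundamental weight $\varpi$, and let $\lambda = m\varpi$.
The inequality then reads $k \leq p(m-p)$ for $\nu = (m-2p)\varpi$.
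We use induction on $m$, the case $m = 0$ being trivial.
By Lemma~\ref{lem:shift} it is enough to treat $X = U(\hb)v_\lambda$, which is spanned by the vectors
\begin{equation}\label{eq:monomial}
	(fz^{k_1+1}) \cdots (fz^{k_p+1})v_\lambda \qquad (k_1, \ldots, k_p \geq 0).
\end{equation}
They vanish for $p \geq m$, since the weight $-m\varpi$ occurs only in degree zero.
Twist $X$ by the automorphism of $\hn$ which exchanges $ez^k$ with $fz^{k+1}$ and acts by $-1$ on $z\h[z]$.
Give \eqref{eq:monomial} the new weight $(2p-m+1)\varpi + (\sum_a k_a)\delta$.
The result is a $\hb$-module with weights in $B((m-1)\varpi)$, and hence a quotient of $D(-(m-1)\varpi) \cong W((m-1)\varpi)$.
By induction a nonzero vector \eqref{eq:monomial} has $\sum_a k_a \leq p(m-1-p)$, so its original degree is at most $p(m-p)$.

For general $\g$ we use descending induction on $\nu$, the case $\nu = \lambda$ being clear.
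Put $M = W(\lambda) \otimes \C_{\Lambda_0}$ and let $M_\nu$ be its $\h$-weight space.
For $\nu < \lambda$ we have $M_\nu = \sum_{i \in I} (f_i \otimes \C[z])M_{\nu+\alpha_i}$.
Fix $i$.
The space $\bigoplus_{p \geq 1} M_{\nu+p\alpha_i}$ is finite-dimensional by induction.
Order a basis $y_1, y_2, \ldots$ of $\hh$-weight vectors by decreasing $p$ and then by decreasing degree.
Let $M^a$ be the $\s_i[z]$-submodule generated by $y_1, \ldots, y_a$.
The image of $y_a$ in $M^a/M^{a-1}$ is killed by $e_i \otimes \C[z]$ and $h_i \otimes z\C[z]$.
So $M^a/M^{a-1}$ is zero or a quotient of the Weyl module for $\s_i$ of highest weight $m = \langle h_i, \eta \rangle$, where $\eta$ is the weight of $y_a$.
By the first case its weights are $\eta - p\alpha_i + k\delta$ with $k \leq p(m-p)$, and
\[
	|\eta - p\alpha_i + k\delta|^2 = |\eta|^2 - 2p(m-p) + 2k \leq |\eta|^2 \leq |\lambda|^2.
\]
Since the last $M^a$ contains $(f_i \otimes \C[z])M_{\nu+\alpha_i}$, the induction is complete.
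\end{proof}

\section{Loewy series of Weyl modules}\label{section:Loewy}

\subsection{A maximum principle}

In this subsection all weights have level zero.

\begin{prop}\label{prop:maximum}
We have $\dim D(\mu) = \dim W(\lambda)$ for every $\mu \in W\lambda$.
\end{prop}
\begin{proof}
We consider weights modulo $\delta$, so that $s_0$ acts on $W\lambda$ as the reflection $s_\theta$.
For $j \in \hat{I}$, put $j*\mu = s_j\mu$ if $\langle h_j, \mu \rangle > 0$, and $j*\mu = \mu$ otherwise.
Whenever $D(\mu)$ is finite-dimensional, Lemma~\ref{lem:D} gives
\begin{equation}\label{eq:subharmonic}
	\dim D(\mu) + \tr(h_j, D(\mu)) \leq \dim D(j*\mu) < \infty.
\end{equation}
Indeed, in the second case $D(\mu)$ is an $\s_j$-module and the trace is zero.

The module $D(w_0\lambda) \cong W(\lambda)$ is finite-dimensional.
Let $S$ be the set of $\mu \in W\lambda$ for which $\dim D(\mu)$ takes its largest finite value.
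For $\mu \in S$, all the traces in \eqref{eq:subharmonic} are nonpositive.
Since $c = \sum_j a_jh_j$ acts by zero, they all vanish.
Hence $j*\mu \in S$ for every $j$.

Now put $\sigma = \sum_{\mu \in S} \mu$.
We have just seen that $s_j$ sends the elements of $S$ that are positive on $h_j$ to elements of $S$.
So $\langle h_j, \sigma \rangle \leq 0$, with equality only if $s_jS = S$.
As $\sum_j a_j\langle h_j, \sigma \rangle = 0$, equality holds for all $j$.
Therefore $S = W\lambda$.
\end{proof}

The last paragraph proves a familiar connectivity property of level-zero orbits; compare \cite{AK}.

\subsection{An embedding of Weyl modules}

Put $\xi = w_0\lambda + \Lambda_0$.
We have $\langle h_0, \xi \rangle = (\lambda,\theta) + 1 > 0$ and $s_0\xi = s_\theta\xi'$, where
\[
	\xi' = w_0(\lambda+\theta) + \Lambda_0 - \langle h_0, \xi \rangle\delta.
\]
By Proposition~\ref{prop:bound}, $M = D(\xi)$ and $M' = D(\xi')$ are $W(\lambda)$ and $W(\lambda+\theta)$, up to tensoring with one-dimensional modules.
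Consider the composite
\begin{equation}\label{eq:iota}
	\iota \colon M = D(\xi) \longrightarrow D(s_0\xi) \longrightarrow D(\xi') = M'.
\end{equation}
The first map is that of Lemma~\ref{lem:D}~(2).
The second sends the generator to a nonzero vector of weight $s_\theta\xi'$.
We show that $\iota$ is injective by bounding $M'$ from below and $M'/\iota(M)$ from above.

\begin{lem}\label{lem:lower}
We have $\dim M' \geq (\dim \g + 1)\dim M$.
\end{lem}
\begin{proof}
Let $x \otimes q(z) \in \g[z]$ act on $E = \g \oplus \C$ by
\[
	(y,a) \longmapsto \bigl(q(1)[x,y],\; q'(1)(x,y)\bigr),
\]
where $(x,y)$ on the right is the invariant form of $\g$.
This module is generated by a highest root vector $e_\theta$ and is killed by $(z-1)^2\g[z]$, while $W(\lambda)$ is killed by $z^k\g[z]$ for large $k$.
By the Chinese remainder theorem, $v = v_\lambda \otimes e_\theta$ generates $W(\lambda) \otimes E$.
Also $\n[z]v = 0$ and $\h[z]v \subseteq \C v$.
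Filter $W(\lambda) \otimes E$ by the subspaces $U(\g[z])_{\leq k}v$.
The associated graded module is then a quotient of $W(\lambda+\theta)$.
\end{proof}

\begin{lem}\label{lem:upper}
We have $\dim M'/\iota(M) \leq \dim \g \cdot \dim M$.
\end{lem}
\begin{proof}
We filter $M'/\iota(M)$ in the way that $\g$ is filtered by the height of roots.

\emph{Step 1: the filtration.}
For $\beta \in \Delta$ let $x_\beta$ be the longest element of $W$ sending $\theta$ to $\beta$.
Among these elements it is the one that makes all positive roots orthogonal to $\theta$ negative.
Hence $x_\theta = s_\theta w_0$ and $x_{-\theta} = w_0$.
For $i \in I$, the root $x_\beta^{-1}\alpha_i$ is negative if $(\alpha_i,\beta) \leq 0$, and $s_ix_\beta = x_{s_i\beta}$ if $(\alpha_i,\beta) \neq 0$.

Let $v_\beta \in M'$ be a nonzero vector of $\h$-weight $x_\beta(\lambda+\theta)$, and put $X_\beta = U(\hb)v_\beta$.
Then $X_\theta$ is the image of $D(s_0\xi)$, and $X_{-\theta} = M'$.
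If $(\alpha_i,\beta) \leq 0$, then $f_iv_\beta = 0$.
If $(\alpha_i,\beta) > 0$, then $v_{s_i\beta}$ is proportional to $r_iv_\beta$.
Therefore
\begin{equation}\label{eq:strings}
	\C[f_i]X_\beta =
	\begin{cases}
	X_\beta & \text{if } (\alpha_i,\beta) \leq 0,\\
	X_{s_i\beta} & \text{if } (\alpha_i,\beta) > 0.
	\end{cases}
\end{equation}
We define a decreasing filtration of $M'$ by $\hb$-submodules:
\[
	F_k = \iota(M) + \sum_{\hgt\beta \geq k} X_\beta \quad (k \neq 0), \qquad F_0 = F_1 + \sum_{i \in I} f_iX_{\alpha_i}.
\]
It satisfies
\begin{equation}\label{eq:drop}
	\C[f_i]F_{k+1} \subseteq F_k \qquad (i \in I,\ k \neq 0).
\end{equation}
Indeed, $\iota(M)$ is $f_i$-stable by Lemma~\ref{lem:glue}~(1), and $s_i$ lowers the height of a root other than $\alpha_i$ by at most one.
So \eqref{eq:strings} leaves only the inclusion $\C[f_i]f_jX_{\alpha_j} \subseteq F_{-1}$ for $j \in I$ to be checked.
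This is clear from \eqref{eq:strings} if $i = j$ or $(\alpha_i,\alpha_j) = 0$.
Otherwise the relation $[f_i,[f_i,f_j]] = 0$ gives $\C[f_i]f_j\C[f_i] = \C[f_i]f_j + f_j\C[f_i]$, so that
\[
	\C[f_i]f_jX_{\alpha_j} = \C[f_i]f_j\C[f_i]X_{\alpha_i+\alpha_j} \subseteq X_{-\alpha_i} + X_{-\alpha_j}.
\]

\emph{Step 2: the weights of the layers.}
For a root $\beta$ of height $k$, put $G_\beta = (X_\beta + F_{k+1})/F_{k+1}$.
We claim that the weights of $G_\beta$ lie in $\beta + \Lambda_0 + B(\lambda)$, and argue by descending induction on $k$.

The weights of $M$ lie in $\Lambda_0 + B(\lambda)$.
Apply Lemma~\ref{lem:shift} with $j = 0$ to the image of $M$ in $D(s_0\xi)$.
Since $\langle h_0, \Lambda_0 \rangle = 1$ and $s_0\Lambda_0 = \theta + \Lambda_0 - \delta$, we get the claim for $\beta = \theta$.

If $\beta \neq \theta$, choose $i \in I$ with $n = -(\alpha_i,\beta) > 0$.
Put $\gamma = s_i\beta$, a root of height $k+n \neq 0$, and $Z = \C[f_i]F_{k+n+1}$.
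By induction, the image of $X_\gamma$ in $M'/Z$ has its weights in $\gamma + \Lambda_0 + B(\lambda)$.
By \eqref{eq:strings} it generates the image of $X_\beta$ over $\p_i$.
Either $n = 1$, or $n = 2$, $\gamma = \alpha_i$ and $k = -1$.
In both cases \eqref{eq:drop} and the definition of $F_0$ give
\[
	Z + \sum_{0 \leq p < n} f_i^pX_\gamma \subseteq F_{k+1}.
\]
The claim for $\beta$ now follows from Lemma~\ref{lem:shift}.

\emph{Step 3: the count.}
By Step~2, $G_\beta \otimes \C_{-\beta-\Lambda_0}$ has its weights in $B(\lambda)$.
It is generated by a vector killed by $z\h[z]$, of weight $x_\beta\lambda$ modulo $\delta$.
Up to a shift of degree it is thus a quotient of $D(x_\beta\lambda)$, and Proposition~\ref{prop:maximum} gives $\dim G_\beta \leq \dim M$.
For $k \neq 0$, the layer $F_k/F_{k+1}$ is the sum of the $G_\beta$ with $\hgt\beta = k$.
Since $f_iF_2 \subseteq F_1$, the layer $F_0/F_1$ is the sum of the images of the linear maps $f_i \colon G_{\alpha_i} \to M'/F_1$.
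Hence $\dim M'/\iota(M) \leq (|\Delta| + |I|)\dim M$.
\end{proof}

The two lemmas give $\dim \iota(M) \geq \dim M$.
We have proved the following.

\begin{prop}\label{prop:injective}
The map $\iota$ is injective.
\end{prop}

\subsection{Rigidity}

Let $\Lambda$ be the dominant weight conjugate to $\lambda + \Lambda_0$ under the affine Weyl group, and write $\Lambda = \lmin + \Lambda_0 + N\delta$.
Then $\lmin \in P_+$ is zero or minuscule, and $2N = |\lambda|^2 - |\lmin|^2$.

\begin{prop}\label{prop:socle}
The $\hb$-module $W(\lambda) \otimes \C_{\Lambda_0}$ embeds into the simple $\hg$-module $L(\Lambda)$ of highest weight $\Lambda$.
\end{prop}
\begin{proof}
Iterating \eqref{eq:iota} from $\xi_0 = \xi$, we obtain a chain
\[
	D(\xi_0) \to D(s_0\xi_0) \to D(\xi_1) \to D(s_0\xi_1) \to D(\xi_2) \to \cdots,
\]
where $D(\xi_n)$ is $W(\lambda+n\theta)$ up to a one-dimensional factor.
Let $L$ be its direct limit.
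By Proposition~\ref{prop:injective}, $D(\xi_0)$ embeds into $L$.
Each $D(\xi_n)$ is $i$-integrable for all $i \in I$, and each $D(s_0\xi_n)$ is $0$-integrable.
By Lemma~\ref{lem:glue}, $L$ is an integrable $\hg$-module.

The images in $L$ of consecutive generators are related, up to scalars, by products of the $r_j$.
So $L$ is generated over $\hg$ by $u_{\xi_0}$, and hence by a conjugate $u$ of it of weight $\Lambda$.
The weights of $L$ lie in $B(\xi_0) = B(\Lambda)$, which contains no $\Lambda + \alpha_j$.
Thus $u$ is a highest weight vector.
An integrable highest weight module is simple \cite[Corollary~10.4]{Kac}, so $L \cong L(\Lambda)$.
\end{proof}

The embedding sends $v_\lambda$ to an extremal vector, so we have also reproved the isomorphism of \cite{CL, FoL} with a Demazure module.
The remaining argument is that of \cite[Proposition~2.4.1]{BGS}, which is the one used in \cite{KN}.

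\begin{thm}\label{thm:rigid}
The socle of $W(\lambda)$ is $W(\lambda)_N \cong V(\lmin)$, and for $0 \leq k \leq N+1$ we have
\[
	\rad^k W(\lambda) = \bigoplus_{s \geq k} W(\lambda)_s = \soc^{N+1-k} W(\lambda).
\]
In particular $W(\lambda)$ is rigid, of Loewy length $N+1$.
\end{thm}
\begin{proof}
Put $M = W(\lambda)$ and $J = z\g[z]$.
The ideal $J$ acts nilpotently, so a subquotient of $M$ is semisimple exactly when $J$ kills it.
Hence $\rad^k M = J^kM$ and $\soc^k M = \{v \mid J^kv = 0\}$.
Since $M_0$ generates $M$ and $\g z$ generates $J$, we have $M_s = (\g z)^sM_0$.
This gives the first equality.

A $\g$-highest weight vector of $\soc M$ is killed by $\hn$.
By Proposition~\ref{prop:socle} it lies on the highest weight line of $L(\Lambda)$.
So $\soc M$ is a single copy of $V(\lmin)$, in degree $N$.
The top graded piece of $M$ lies in the socle, and therefore $\soc M = M_N$ is that top piece.

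It follows that $\g z$ kills no nonzero homogeneous vector of degree less than $N$.
By iteration, a nonzero vector of $M_s$ is killed by $J^k$ if and only if $s + k > N$.
As $\soc^k M$ is graded, this gives the second equality.
\end{proof}

\section{The grading on a standard module}\label{section:quiver}

\subsection{Quiver varieties}

For $\alpha \in Q_+$, let $\M(\alpha,\lambda)$ be Nakajima's quiver variety and $\La(\alpha,\lambda)$ its Lagrangian subvariety.
Put $d_\alpha = |\lambda|^2 - |\lambda-\alpha|^2$.
The \emph{standard module} is the Borel-Moore homology group $M(\lambda) = \bigoplus_\alpha H_\bullet(\La(\alpha,\lambda))$, graded by
\[
	M(\lambda)_k = \bigoplus_{\alpha \in Q_+} H_{d_\alpha - 2k}(\La(\alpha,\lambda)) \qquad (k \in \tfrac{1}{2}\Z).
\]
We quote three facts about it.
\begin{enumerate}
\item[(Q1)] The variety $\La(\alpha,\lambda)$ is projective, and it is nonempty exactly when $\lambda - \alpha$ is a weight of $V(\lambda)$.
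In that case $\M(\alpha,\lambda)$ is nonsingular of dimension $d_\alpha$.
The variety $\La(0,\lambda)$ is a point.
See \cite{Nak1}.

\item[(Q2)] The Lie algebra $\g[z]$ acts on $M(\lambda)$, and $H_\bullet(\La(\alpha,\lambda))$ is the weight space of weight $\lambda - \alpha$.
The elements $e_iz^k$ and $f_iz^k$ act by convolution with classes $\pm c_1(\mathcal{L})^k \cap [C]$.
Here $C \subseteq \M(\alpha,\lambda) \times \M(\beta,\lambda)$, with $\beta = \alpha \pm \alpha_i$, is a Hecke correspondence of dimension $(d_\alpha + d_\beta)/2$, and $\mathcal{L}$ is a line bundle on it.
This is the nonequivariant specialization of \cite[Section~4]{V}; see \cite[Theorem~5.7]{Nak1} for $C$.

\item[(Q3)] The module $M(\lambda)$ is generated by $H_0(\La(0,\lambda))$.
This is the homological form of \cite[Proposition~13.3.1]{Nak2}, which is stated there for $K$-theory and is used in the present form in \cite{KN}.
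\end{enumerate}

\subsection{Comparison of the gradings}

\begin{thm}\label{thm:coincidence}
Up to a scalar there is a unique nonzero $\g[z]$-homomorphism $\Phi \colon W(\lambda) \to M(\lambda)$.
It preserves the gradings and is an isomorphism.
\end{thm}
\begin{proof}
The classes in (Q2) have homological degree $d_\alpha + d_\beta - 2k$.
By \cite[(2.7.9)]{CG}, convolution with them sends $H_{d_\beta - 2s}(\La(\beta,\lambda))$ to $H_{d_\alpha - 2s - 2k}(\La(\alpha,\lambda))$.
Since the $e_iz^k$ and $f_iz^k$ generate $\g[z]$, the module $M(\lambda)$ is graded.

Its weight space of weight $\lambda$ is a line in degree zero.
This line is killed by $\n[z]$ because of its weight, and by $z\h[z]$ because of its degree.
As $M(\lambda)$ is finite-dimensional, it follows that $\Phi$ exists, is unique up to a scalar and preserves the gradings.

By (Q3), $\Phi$ is surjective.
The dominant weight $\lmin \leq \lambda$ is a weight of $V(\lambda)$, and $d_{\lambda-\lmin} = 2N$.
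So $M(\lambda)_N$ contains $H_0(\La(\lambda-\lmin,\lambda))$, which is nonzero by (Q1).
Thus $\Phi$ does not kill $W(\lambda)_N$.
This is the simple socle of $W(\lambda)$ by Theorem~\ref{thm:rigid}, and hence $\Phi$ is injective.
\end{proof}

\begin{rem}
We used (Q3) only to show that $\Phi$ is an isomorphism.
The statement of \cite[Theorem~1.2]{KN} takes the isomorphism as given, and in that form it follows from (Q1) and (Q2) alone.
\end{rem}

\end{document}
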